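\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gaussian averaging operators]{A short proof of the exponential bounds
for gaussian averaging operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. M. Aldaz proved that the averaging operators of the standard gaussian
measure on $\mathbb{R}^d$ are bounded on $L^1$ uniformly in the radius,
although local comparability fails, and that their weak type $(p,p)$
constants can be exponentially large in $d$. We give a short, self-contained
proof of this theorem. The upper bound comes from taking midpoints, and the
lower bound from one integration by parts. The upper constant improves to
$2^{d/p}$, and the lower bound holds from some dimension on for all $p$ at once.
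\end{abstract}

\maketitle

\section{Introduction}

When balls with the same radius and nearby centers have comparable measures,
Fubini's theorem shows that averaging over balls is bounded on $L^1$, cf.
\cite[p.~737]{NaTa}. The standard gaussian measure on $\mathbb{R}^d$ does not
have this property. Its averaging operators $A_r$ are the subject of the main
quantitative result of J. M. Aldaz's paper \cite{Al1}, namely Theorem 4.3: in
high dimensions their $L^p$ norms are at most $(2+\varepsilon)^{d/p}$, while
for $r=\sqrt{3d-3}/2$ the weak type $(p,p)$ constant exceeds $1.019^{d/p}$.
Our purpose is to give a simpler proof of the whole of that theorem.

In \cite{Al1} the upper bound is obtained by splitting the operator in two.
Balls containing the origin are handled with nets and spherical caps, and the
others by estimating the volume of an intersection of two balls. Aldaz later
found a shorter argument, valid for every measure: a greedy selection of balls
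bounds the $L^1$ norm by the largest size of an $r$-net in a ball of radius $r$
(cf. \cite[Theorem 3.5]{Al2}). Comparing volumes bounds this size only by $3^d$,
so a packing estimate on the sphere is still needed to recover the constant of
\cite{Al1}. The Kabatiansky--Levenshtein bound for kissing numbers gives
$2^{0.401(1+o(1))d}$, cf. \cite{Al3}.

The lower bound is the harder part. The proof in \cite{Al1}, the only one known
to us, starts from the estimates of A. Criado and P. Sj\"ogren
\cite[Section 5]{CriSjo} for the measure of an off-center ball and of its
intersection with a centered one. It then shows that these estimates survive
small displacements of the center, and measures a shell and a ball by
Stirling's formula. In a related direction, \cite[Theorem D]{WYZZZ}
characterizes the gaussian measures on a Hilbert space whose averaging
operators are uniformly bounded; that statement does not involve explicit
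constants.

The proof given here uses no nets, coverings, spherical caps or asymptotics for
the measure of a ball. For the upper bound, we observe that $B(x,r)$ contains
the midpoint of $x$ and $z$ whenever both points lie in a ball of radius $r$,
and we apply log-concavity. For the lower bound, we test the operator on a
gaussian function instead of an indicator. By Jensen's inequality it is then
enough to bound the average of $|y|^2$ over a ball, and the divergence theorem
does this directly.

Some ingredients are taken from the papers above. The reduction of the upper
bound to a pointwise estimate, formula (\ref{fubini}) below, comes from
\cite{NaTa}, \cite{Al1} and \cite{Al2}. The idea behind the lower bound, that a
ball with a typical center carries its mass atypically close to the origin, is
that of \cite{CriSjo}, and the radius is the one chosen in \cite{Al1}. No result
from these papers is assumed.

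Section 2 fixes the notation, and Section 3 contains the theorem and its proof.
Section 4 is a complement, not needed for that proof: it shows that the exact
exponential rate of growth in $L^1$ is $2/\sqrt3$.

\section{Notation and standard facts}

We write $|x|$ for the euclidean norm, $x\cdot y$ for the inner product, $e_1$
for the first coordinate vector, and $B(x,r)$ for open balls. The standard
gaussian measure on $\mathbb{R}^d$ is $d\gamma=\varphi\,dx$, where
$\varphi(x):=(2\pi)^{-d/2}e^{-|x|^2/2}$. All $L^p$ norms refer to $\gamma$, and
always $1\le p<\infty$.

\begin{definition}
For $r>0$, the {\em averaging operator} $A_r$ and its {\em conjugate function}
$a_r$ are
$$
A_rg(x):=\frac{1}{\gamma B(x,r)}\int_{B(x,r)}g\,d\gamma,
\qquad
a_r(y):=\int_{B(y,r)}\frac{d\gamma(x)}{\gamma B(x,r)}.
$$
The weak type constant $\|A_r\|_{L^p\to L^{p,\infty}}$ is the least $c$ such that
$\alpha^p\,\gamma\{|A_rg|\ge\alpha\}\le c^p\|g\|_p^p$ for all $\alpha>0$ and all
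$g\in L^p$.
\end{definition}

\begin{definition}
A measure $\mu$ satisfies a {\em local comparability condition for the radius
$r$} if, for some finite $C$, the inequality $\mu B(x,r)\le C\,\mu B(y,r)$ holds
whenever $|x-y|<r$.
\end{definition}

Since $y\in B(x,r)$ if and only if $x\in B(y,r)$, Jensen's inequality and
Fubini's theorem give
\begin{equation}\label{fubini}
\|A_rg\|_p^p\le\int A_r(|g|^p)\,d\gamma=\int |g|^p\,a_r\,d\gamma .
\end{equation}
Also, $|x|^2$ has mean $d$ and variance $2d$ under $\gamma$. So by Chebyshev's
inequality,
\begin{equation}\label{shell}
S:=\bigl\{x:\bigl||x|^2-d\bigr|\le2\sqrt d\,\bigr\}
\quad\text{satisfies}\quad \gamma S\ge\frac12 .
\end{equation}

\section{Averaging operators for the gaussian measure}

\begin{theorem}\label{main}
Let $\gamma$ be the standard gaussian measure on $\mathbb{R}^d$.

a) There is no $r>0$ for which $\gamma$ satisfies a local comparability
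condition.

b) For every $d\ge1$ and every $p\in[1,\infty)$,
$$
\sup_{r>0}\|A_r\|_{L^p\to L^p}\le2^{d/p}.
$$

c) There is an absolute constant $d_0$ such that for every $d\ge d_0$ and every
$p\in[1,\infty)$,
$$
\left\|A_{\frac{\sqrt{3d-3}}{2}}\right\|_{L^p\to L^{p,\infty}}>1.019^{d/p}.
$$
\end{theorem}

This contains \cite[Theorem 4.3]{Al1}. Indeed, the upper bounds stated there are
$$
\left(2^{d-1}\sqrt{2\pi d}
+\sqrt{\pi(d+1)}\left(\frac{2}{\sqrt3}\right)^{d+1}\right)^{1/p}
$$
for all $d$, and $(2+\varepsilon)^{d/p}$ for large $d$. Both exceed $2^{d/p}$,
the first because $\sqrt{2\pi d}>2$.

We need one lemma for each of the two bounds.

\begin{lemma}\label{midpoint}
For all $r>0$ and all $y\in\mathbb{R}^d$, we have $a_r(y)\le2^d$.
\end{lemma}

\begin{proof}
Let $B:=B(y,r)$ and fix $x\in B$. The map $z\mapsto(x+z)/2$ has Jacobian $2^{-d}$,
and it sends $B$ into $B(x,r)$, since $|z-x|<2r$ for $z\in B$. As $\log\varphi$
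is concave,
$$
\gamma B(x,r)\ge2^{-d}\int_B\varphi\Bigl(\frac{x+z}{2}\Bigr)\,dz
\ge2^{-d}\sqrt{\varphi(x)}\int_B\sqrt{\varphi(z)}\,dz .
$$
Therefore
$$
a_r(y)=\int_B\frac{\varphi(x)\,dx}{\gamma B(x,r)}
\le2^d\,\frac{\int_B\sqrt{\varphi(x)}\,dx}{\int_B\sqrt{\varphi(z)}\,dz}=2^d .
$$
\end{proof}

\begin{lemma}\label{moment}
Let $d\ge2$, let $r^2=3(d-1)/4$, and let $x\in S$. Then
$$
\frac{1}{\gamma B(x,r)}\int_{B(x,r)}|y|^2\,d\gamma(y)\le\frac{3d}{4}+10\sqrt d .
$$
\end{lemma}

\begin{proof}
Set $B:=B(x,r)$,
$$
u(y):=\max\Bigl\{|y|^2-\frac{3d}{4}-3\sqrt d,\ 0\Bigr\}
\qquad\text{and}\qquad
W(y):=y+\frac x2 .
$$
It suffices to prove that $A_ru(x)\le7\sqrt d$. We apply the divergence theorem
on $B$ to the vector field $u^2\varphi W$, which is $C^1$, with
$\nabla(u^2)=4uy$. Expanding $|y-x|^2$ shows that
\begin{align}
4\,W\cdot(y-x)&=3|y|^2-3|x|^2+|y-x|^2,\label{normal}\\
4\,W\cdot y&=5|y|^2+|x|^2-|y-x|^2.\label{radial}
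\end{align}
If $y\in\partial B$ and $u(y)>0$, then (\ref{normal}) gives
$$
4\,W\cdot(y-x)\ge3\Bigl(\frac{3d}{4}+3\sqrt d\Bigr)-3(d+2\sqrt d)+\frac{3d-3}{4}
=3\sqrt d-\frac34>0 .
$$
Hence the outward flux of $u^2\varphi W$ through $\partial B$ is nonnegative.
If $y\in B$ and $u(y)>0$, then (\ref{radial}) gives
$$
4\,W\cdot y\ge5\Bigl(u+\frac{3d}{4}+3\sqrt d\Bigr)+(d-2\sqrt d)-\frac{3d}{4}
\ge4(u+d).
$$
Moreover, $|x|\le2\sqrt d$ and $|y|\le3\sqrt d$ on $B$, so (\ref{radial}) also
gives $4\,W\cdot y\le49d$. Thus, at every point of $B$,
$$
\operatorname{div}(u^2\varphi W)
=\bigl(4u\,W\cdot y-u^2(W\cdot y-d)\bigr)\varphi
\le(49d\,u-u^3)\,\varphi .
$$
The integral of the left hand side over $B$ is the flux, which is nonnegative.
Together with Jensen's inequality, this yields
$$
(A_ru(x))^3\le A_r(u^3)(x)\le49d\,A_ru(x),
$$
so $A_ru(x)\le7\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
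a) The points $te_1$ and $(t+r/2)e_1$ are at distance $r/2$. Since $y_1>t-r$ on
$B(te_1,r)$, a translation gives
$$
\gamma B((t+r/2)e_1,r)=\int_{B(te_1,r)}e^{-ry_1/2-r^2/8}\,d\gamma(y)
\le e^{-r(t-r)/2}\,\gamma B(te_1,r).
$$
Now let $t\to\infty$.

b) Insert Lemma \ref{midpoint} in (\ref{fubini}).

c) Let $d\ge2$, $r=\sqrt{3d-3}/2$ and $g(y):=e^{-|y|^2/(6p)}$. Then
$$
\|g\|_p^p=(2\pi)^{-d/2}\int e^{-2|y|^2/3}\,dy=\Bigl(\frac34\Bigr)^{d/2}.
$$
By Jensen's inequality for the exponential and Lemma \ref{moment}, every
$x\in S$ satisfies
$$
A_rg(x)\ge\alpha:=\exp\Bigl(-\frac{1}{6p}\Bigl(\frac{3d}{4}+10\sqrt d\Bigr)\Bigr).
$$
Hence, by (\ref{shell}),
\begin{equation}\label{lower}
\|A_r\|_{L^p\to L^{p,\infty}}^p\ge\frac{\alpha^p\,\gamma S}{\|g\|_p^p}
\ge\frac12\,e^{-5\sqrt d/3}\left(\frac{2}{\sqrt3\,e^{1/8}}\right)^d .
\end{equation}
The right hand side does not depend on $p$. It exceeds $1.019^d$ for all large
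$d$, because the eighth power of $2/(\sqrt3\,e^{1/8})$ is
$256/(81e)>1.1626>1.019^8$.
\end{proof}

\begin{remark}
To motivate the choices above, ignore lower order terms, so that $|x|^2=d$ and
$r^2=3d/4$. One expects the mass of $B(x,r)$ to lie near the set where
$|y|=|y-x|=r$. The field $W$ generates the dilations about $-x/2$, and this
center makes both $W\cdot(y-x)$ and $W\cdot y-d$ vanish on that set. The test
function is chosen so that $g^p\,d\gamma$ is a multiple of the gaussian measure
of variance $3/4$, which concentrates near $|y|=r$.
\end{remark}

\begin{remark}
The exponential rate in (\ref{lower}) is the one found in \cite{Al1}. The lower
order factor obtained there, for the $p$-th power of the constant, is of order
$d^{-p/2-1}$. This is better than $e^{-5\sqrt d/3}$ for fixed $p$ and large $d$,
but it leads to a threshold $d_0$ that depends on $p$. We also note that the
proof of b) applies without change to any positive log-concave density, and to
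the balls of any norm.
\end{remark}

\section{Remarks on the rate of growth in $L^1$}

For large $d$, the bound $2^d$ is weaker than the one given by kissing numbers.
Using rotational symmetry, one can improve on both and find the exact
exponential rate.

\begin{theorem}\label{sharp}
For the standard gaussian measure on $\mathbb{R}^d$, $d\ge2$,
$$
\frac{1+o(1)}{\sqrt{\pi d}}\left(\frac{2}{\sqrt3}\right)^d
\le\sup_{r>0}\|A_r\|_{L^1\to L^1}
\le2d\left(\frac{2}{\sqrt3}\right)^{d-1},
$$
where $o(1)\to0$ as $d\to\infty$.
\end{theorem}

\begin{proof}
By the usual symmetrization $z\mapsto-z$ for shifted gaussian balls,
$$
h(x):=\frac{\gamma B(x,r)}{\varphi(x)}
=\int_{B(0,r)}e^{-x\cdot z-|z|^2/2}\,dz
=\int_{B(0,r)}\cosh(x\cdot z)\,e^{-|z|^2/2}\,dz .
$$
So $h$ is radial and increases with $|x|$. The sets $B(y,r)\setminus B(0,r)$ and
$B(0,r)\setminus B(y,r)$ have equal volumes, and $1/h$ is smaller on the first.
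Hence the continuous function $a_r(y)=\int_{B(y,r)}dx/h(x)$ is largest at $y=0$.
Since (\ref{fubini}) is an equality when $p=1$ and $g\ge0$, it follows that
$$
\|A_r\|_{L^1\to L^1}=a_r(0).
$$

Let $v_d$ be the volume of the unit ball, and let $\sigma$ be the normalized area
of the cap $\{\theta:|\theta|=1,\ \theta_1\ge1/2\}$. This cap projects onto a
$(d-1)$-dimensional ball of radius $\sqrt3/2$, while the sphere has area
$dv_d\le2dv_{d-1}$. Thus $\sigma\ge(\sqrt3/2)^{d-1}/(2d)$. If $x,z\in B(0,r)$ and
$x\cdot z\ge|x||z|/2$, then
$$
|x-z|^2\le|x|^2+|z|^2-|x||z|\le\max\{|x|^2,|z|^2\}<r^2 .
$$
By rotational invariance, $\gamma B(x,r)\ge\sigma\,\gamma B(0,r)$ for all
$x\in B(0,r)$. Therefore $a_r(0)\le1/\sigma$, which is the upper bound.

For the lower bound take $r^2=2d/3$. Since
$\mathbf{1}_{B(0,r)}(z)\le e^{(r^2-|z|^2)/2}$, for $|x|<r$ we have
$$
h(x)\le h(re_1)\le e^{r^2/2}\int_{\mathbb{R}^d}e^{-rz_1-|z|^2}\,dz
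=\pi^{d/2}e^{3r^2/4}=(\pi e)^{d/2}.
$$
By Stirling's formula,
$$
a_r(0)\ge\frac{v_d\,r^d}{(\pi e)^{d/2}}
=\frac{(2d/(3e))^{d/2}}{\Gamma(1+d/2)}
=\frac{1+o(1)}{\sqrt{\pi d}}\left(\frac43\right)^{d/2}.
$$
\end{proof}

\end{document}
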